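# Constraints on the Path-Length Dependence of Jet Quenching for Arbitrary Couplings and Fluctuations from Oxygen and Lead Collisions

Claude

*Autonomous unpublished manuscript*

## Abstract

Betz and Gyulassy found that RHIC and LHC data leave the exponent of the jet-energy loss $dE/dx=\kappa(T)x^zT^{2+z}\zeta$ undetermined within $0\le z\le2$. Later extractions are narrower, but fix the temperature dependence of the loss, the law of the fluctuations $\zeta$, or both. We derive bounds on $z$ that leave both functions free. They compare two collision systems of similar shape. We prove an optimal inequality between the measured suppression factors and the ratio of the energy losses, valid for every law of $\zeta$. We then bound this ratio jet by jet, first for every $\kappa(T)\ge0$, and then more tightly for couplings that do not grow with temperature, including freeze-out and a finite starting time. For the latter couplings and an early onset of quenching, a published parametrization of the CMS O+O and Pb+Pb data gives a lower limit on $z$ between 1.1 and 1.4, depending on the size ratio of the nuclei, with an experimental error of 0.3. If the loss rate grows with temperature and cold nuclear effects are neglected, the upper limit lies between 1.7 and 2.2. We also show that a recent exclusion of $z=2$ depends on the assumed fluctuations.

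## 1 Introduction

The suppression of high-$p_T$ hadrons in nuclear collisions depends both on how a parton loses energy and on how the quark-gluon plasma expands. To separate the two, Betz and Gyulassy [1] coupled the models $dE/dx=\kappa(T)x^zT^{2+z}\zeta$ to several bulk temperature fields. The values $z=0,1,2$ mimic elastic, radiative, and AdS/CFT-inspired energy loss. Changes of $z$ could be compensated by changes of the coupling $\kappa(T)$ and of the fluctuations $\zeta$, and the whole range $0\le z\le2$ remained allowed.

Below we show that this compensation is limited when a light and a heavy system are compared. Let $\lambda$ be the ratio of their radii, $N$ the ratio of their entropies per unit rapidity, and $\mu=N/\lambda^3\ge1$. Let $\rho$ be the ratio of two momenta at which they are equally suppressed. For an early onset of quenching and the backgrounds specified in Section 2, we find

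$$
\frac{\ln\rho}{\ln(\lambda\mu^2)}\;\le\;1+z\;\le\;\frac{\ln\rho}{\ln\lambda}. \tag{1}
$$

Both inequalities hold for every law of $\zeta$. The first holds for every $\kappa(T)\ge0$, and the second whenever the rate $\kappa T^{2+z}$ does not decrease with $T$. At $\mu=1$ they meet, and no condition on $\kappa$ is needed. We also derive a lower bound adapted to the constant, near-$T_c$ enhanced, and exponential couplings of Ref. [1], which allows for a finite starting time.

Two later determinations of the exponent motivated this work. Arleo and Falmagne [2] obtained a result corresponding to $z=1.02^{+0.09}_{-0.06}$, assuming a loss linear in the density and the BDMPS quenching weight. Majeed et al. [3] fitted the CMS system-size scan [4–6] with an effective exponent $n_{\rm eff}=1.78\pm0.15\pm0.05$. They found numerically, for three families of quenching weights, that fluctuations lower $n_{\rm eff}$. They also note that their analysis does not treat an evolving medium and cannot separate path length from temperature dependence. Equation (1) addresses both points. Parametric analyses of reconstructed jets are given in Refs. [7].

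Several ingredients are known. The scale invariance of ideal hydrodynamics was applied to different nuclei in Ref. [8], and backgrounds fixed by one size and one entropy scale were used in Ref. [9]. Reference [10] proposed to extract the exponent by comparing nuclei. The description of quenching by a momentum shift goes back to Ref. [11], and the scaling of $R_{AA}$ with momentum over energy loss was established in Ref. [12]. Our contribution is the set of inequalities that holds for all couplings and fluctuation laws in the stated classes.

We do not use the high-$p_T$ elliptic flow, which is sensitive to bulk fluctuations and to the onset of quenching [13]. All numbers below follow from closed formulas and published inputs, without a new fit or simulation.

## 2 The $(\lambda,\mu)$-Scaling of $dE/dx$-Models

As in Ref. [1], a jet starts at time $\tau_0$, moves on a straight line, and loses the energy $C_r\zeta X$, with

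$$
X=\int_{\tau_0}^{\infty}d\tau\,\tau^z\,w(s),\qquad w(s)=\kappa(T)\,T^{2+z},\qquad z\ge0 . \tag{2}
$$

Here $s$ is the entropy density along the path, $w(0)=0$, and $C_r$ is the color factor. We assume that $X$ is finite. The factor $\zeta\ge0$ has an arbitrary law, which is the same in both systems.

We take parton spectra $dN_r/dP=A_rP^{-n}$ and scale-independent fragmentation functions $D_r$. The hadron spectrum is then

$$
p^{-n}\sum_rA_r\int_0^1 dx\,x^{n-1}D_r(x)\,\big\langle(1+xC_r\zeta X/p)^{-n}\big\rangle .
$$

Including flavor and $x$ in the average, the suppression due to energy loss is

$$
Q(p)=\big\langle(1+\xi X/p)^{-n}\big\rangle,\qquad \xi=xC_r\zeta . \tag{3}
$$

Without cold nuclear effects, $Q=R_{AA}$.

We label the light system O and the heavy system Pb. Our geometric assumption is that they differ only in size and entropy. Precisely, their jets can be paired, with equal probabilities, so that the densities after the distances $\ell$ and $\lambda\ell$ are

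$$
s_{\rm O}(\ell)=\frac{G(\ell)}{\tau_0+\ell},\qquad
s_{\rm Pb}(\lambda\ell)=\frac{\sigma\,G(\ell)}{\tau_0+\lambda\ell},\qquad
\sigma=\frac N{\lambda^2}=\lambda\mu . \tag{4}
$$

The function $G$ may differ from jet to jet and from event to event. For similar initial profiles, Eq. (4) is exact in three cases:

- Boost-invariant ideal hydrodynamics with any equation of state, for $\tau_0=0$ and $\mu=1$. The equations are invariant under $(\tau,\vec x)\to\lambda(\tau,\vec x)$.
- Ideal hydrodynamics with a constant speed of sound, or the blast wave of Ref. [1], for $\tau_0=0$ and any $\mu$. These are also invariant under $s\to\mu s$.
- Bjorken expansion without transverse flow, for any $\tau_0$ and $\mu$.

We take $\lambda>1$ and $\mu\ge1$ throughout.

### From the suppression to the energy loss

Define the measured shifts and their ratio by

$$
\Delta(p)=p\,\big[Q(p)^{-1/n}-1\big],\qquad \rho=\frac{\Delta_{\rm Pb}(p')}{\Delta_{\rm O}(p)}, \tag{5}
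$$

where both suppression factors are below one. At equal suppression, $\rho=p'/p$.

**Bound I.** *If $X_{\rm Pb}\le\Lambda_+X_{\rm O}$ for all jets and $Q_{\rm Pb}(p')\le Q_{\rm O}(p)$, then $\Lambda_+\ge\rho$. If $X_{\rm Pb}\ge\Lambda_-X_{\rm O}$ for all jets and $Q_{\rm Pb}(p')\ge Q_{\rm O}(p)$, then $\Lambda_-\le\rho$. Neither conclusion can be improved from these two data points.*

To prove this, set $U=(1+\xi X_{\rm O}/p)^{-n}$, $k=\rho p/p'$, and

$$
\varphi(u)=\big[1+k(u^{-1/n}-1)\big]^{-n},\qquad
\varphi'(u)=k\big[k-(k-1)u^{1/n}\big]^{-n-1}.
$$

Then $\langle U\rangle=Q_{\rm O}$, $\varphi(Q_{\rm O})=Q_{\rm Pb}$, and $\varphi(U)=(1+\rho\,\xi X_{\rm O}/p')^{-n}$.

If $Q_{\rm Pb}\le Q_{\rm O}$, then $k\ge1$ and $\varphi$ is convex on $(0,1]$. Suppose that $\Lambda_+<\rho$. Since $\xi X_{\rm O}>0$ with positive probability, Jensen's inequality gives

$$
Q_{\rm Pb}>\langle\varphi(U)\rangle\ge\varphi(Q_{\rm O})=Q_{\rm Pb},
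$$

a contradiction. If $Q_{\rm Pb}\ge Q_{\rm O}$, then $k\le1$, $\varphi$ is concave, and $\Lambda_->\rho$ leads to the reversed contradiction. Finally, the choice $\xi X_{\rm O}=\Delta_{\rm O}$, $X_{\rm Pb}=\rho X_{\rm O}$ reproduces both data points with $\Lambda_\pm=\rho$. This proves optimality.

If $X_{\rm Pb}\le\Lambda_+X_{\rm O}$ fails for a fraction $\epsilon$ of the jets, Eq. (3) still gives

$$
Q_{\rm Pb}(\Lambda_+p)\ge Q_{\rm O}(p)-\epsilon , \tag{6}
$$

because each jet contributes a number between zero and one.

### Arbitrary jet-medium couplings

It remains to express $\Lambda_\pm$ through $z$. For $\tau_0=0$, Eqs. (2) and (4) give

$$
X_{\rm Pb}=\lambda^{1+z}\int_0^\infty d\ell\,\ell^z\,w\big(\mu s_{\rm O}(\ell)\big). \tag{7}
$$

At $\mu=1$ the coupling drops out of the ratio of the losses, and

$$
Q_{\rm Pb}(\lambda^{1+z}p)=Q_{\rm O}(p). \tag{8}
$$

Thus the growth of the transverse density with the radius, which Ref. [3] identifies as a degeneracy, is no obstacle to measuring $z$. When $\sigma=\lambda$, longitudinal expansion makes paired jets see the same sequence of temperatures.

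For $\mu>1$ and any exponent $\gamma$, comparing integrands in Eq. (7) gives

$$
\begin{aligned}
\Lambda_-&=\lambda^{1+z}\mu^\gamma&&\text{if } w(s)/s^\gamma \text{ is non-decreasing},\\
\Lambda_+&=\lambda^{1+z}\mu^\gamma&&\text{if } w(s)/s^\gamma \text{ is non-increasing}.
\end{aligned} \tag{9}
$$

The first line with $\gamma=0$ is the upper limit in Eq. (1). The second line does not apply to a coupling that switches off at freeze-out. The next bound covers that case and every other.

**Bound II.** *Let $\tau_0=0$. Suppose that the jet is in the medium for $0<\ell<L\le\infty$, and that $s_{\rm O}^{-2}$ is convex there and tends to zero as $\ell\to0$. Then, for every $\kappa(T)\ge0$,*

$$
X_{\rm Pb}\le(\lambda\mu^2)^{1+z}X_{\rm O}. \tag{10}
$$

Indeed, $y=s_{\rm O}^{-2}$ is strictly increasing, and its inverse $\ell(y)$ is concave with $\ell(0)=0$. If $y$ stays finite at $L$, we continue $\ell(y)$ by the constant $L$, which preserves concavity. With $W(y)=w(y^{-1/2})$, the integral in Eq. (7) is

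$$
\int dy\,W(y/\mu^2)\,\ell(y)^z\ell'(y)=\mu^2\int dy\,W(y)\,\ell(\mu^2y)^z\,\ell'(\mu^2y).
$$

Concavity gives $\ell(\mu^2y)\le\mu^2\ell(y)$ and $\ell'(\mu^2y)\le\ell'(y)$, which proves Eq. (10). Equality holds for $s_{\rm O}\propto\ell^{-1/2}$, so the constant is optimal under this hypothesis. Together with Bound I, this is the lower limit in Eq. (1).

The hypothesis holds for every jet in the Bjorken expansion of colliding sharp spheres, at every impact parameter. Let $t_\pm=(R^2-|\vec x\pm\vec b/2|^2)^{1/2}$ be the half-thicknesses of the light nuclei. In the overlap region we take

$$
G=g\,M_m(t_+,t_-),\qquad M_m(u,v)=\Big(\frac{u^m+v^m}2\Big)^{1/m},\qquad m\le2, \tag{11}
$$

and $G=0$ outside. This includes participant scaling ($m=1$) and the geometric mean ($m\to0$) of Ref. [14].

Put $H=G^2=g^2M_{m/2}(t_+^2,t_-^2)$. Along any straight path, $(t_\pm^2)''=-2$. The mean $M=M_{m/2}$ is concave and homogeneous of degree one. Its tangent plane at any point therefore gives $\partial_1M+\partial_2M\ge M(1,1)=1$, and hence

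$$
H''(\ell)\le-2g^2 . \tag{12}
$$

The function $\ell^2/H$ is jointly convex in $(\ell,H)$ and decreasing in $H$. Since $H(\ell)$ is concave, $s_{\rm O}^{-2}=\ell^2/H(\ell)$ is convex. Two backgrounds with transverse flow are treated in the Appendix.

### Freeze-out and a finite starting time

We call a coupling *falling* if it vanishes for $T\le T_f$ and is non-increasing above $T_f$. With their freeze-out cut, the constant, near-$T_c$ enhanced, and exponential couplings of Ref. [1] are all of this type. We assume $0\le c_s^2=d\ln T/d\ln s\le1/3$. Then $w(s)/s^\nu$ is non-increasing for $s>s_f=s(T_f)$, where $\nu=(2+z)/3$.

**Bound III.** *Consider a falling coupling, the background (11), and any $\tau_0\ge0$. Let a jet satisfy*

$$
e\equiv s_f^2\Big[\frac{\tau_0^2}{H(0)}+\frac1{g^2}\Big]<1 ,
$$

*and let $\eta\ge1/(1-e)$. Then $X_{\rm Pb}\le\Lambda_+X_{\rm O}$ with*

$$
\Lambda_+=
\begin{cases}
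(\lambda\eta)^{1+z}\,(\mu/\sqrt\eta)^{\nu}, & \tau_0=0\ \text{ or }\ z\ge1,\\[2pt]
\lambda\eta\,(\sigma\sqrt\eta)^{\nu}, & \tau_0>0\ \text{ and }\ z<1 .
\end{cases} \tag{13}
$$

The proof has three steps.

*First, we compare the freeze-out points.* The function $G$ is concave on $(0,L)$, and $G(0)>s_f\tau_0$. In the variable $\ell$ of Eq. (4), the two jets are therefore above $T_f$ on intervals $(0,\ell_1)$ and $(0,\ell_2)$. Since $\sigma\ge\lambda>1$, we have $\ell_1\le\ell_2\le L$. Set $\eta_0=\ell_2/\ell_1$.

If $\ell_1=L$, then $\eta_0=1$. Otherwise, with $B=H(0)+g^2\ell_1^2$, the Cauchy–Schwarz inequality gives

$$
H(\ell_1)=s_f^2(\tau_0+\ell_1)^2\le eB .
$$

By Eq. (12), $H+g^2\ell^2$ is concave. Its chord over $(0,L)$ and its tangent at $\ell_1$ give

$$
H(\ell_1)\ge(1-\ell_1/L)\,B,\qquad \ell_1H'(\ell_1)\le H(\ell_1)-B .
$$

It follows that $\eta_0\le L/\ell_1\le1/(1-e)\le\eta$ and that $G'(\ell_1)<0$.

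*Second, we compare the densities after stretching one interval onto the other.* For $0<\ell<\ell_1$, define

$$
\theta(\ell)=\frac{\tau_0+\lambda\eta_0\ell}{\tau_0+\ell},\qquad
D(\ell)=\frac{s_{\rm Pb}(\lambda\eta_0\ell)}{s_{\rm O}(\ell)}=\frac{\sigma}{\theta(\ell)}\,\frac{G(\eta_0\ell)}{G(\ell)} .
$$

The function $\theta$ is non-decreasing and lies in $[1,\lambda\eta_0]$. We claim that $D\ge1$.

If $\eta_0=1$, then $D\ge\sigma/\lambda\ge1$. Otherwise $\ell_1<L$, and we put $\chi(\ell)=-\ell G'/G$. Since $-G'/G$ is non-decreasing and positive beyond $\ell_1$, we have $\chi(t\ell)\le\chi(t\ell_1)$ for $1\le t<\eta_0$. Hence

$$
\ln\frac{G(\ell)}{G(\eta_0\ell)}=\int_1^{\eta_0}\frac{dt}t\,\chi(t\ell)
$$

is largest as $\ell\to\ell_1$, and $D$ is smallest there. In that limit $s_{\rm O}=s_f\le s_{\rm Pb}$, which proves the claim.

*Third, we compare the losses.* Since $D\ge1$, we have $w(Ds_{\rm O})\le D^\nu w(s_{\rm O})$. Concavity of $H$ and $H(0)>0$ give $G(\eta_0\ell)\le\sqrt{\eta_0}\,G(\ell)$. Thus

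$$
X_{\rm Pb}=\lambda\eta_0\int_0^{\ell_1}d\ell\,\theta^z(\tau_0+\ell)^z\,w(Ds_{\rm O})
\le\lambda\eta_0(\sigma\sqrt{\eta_0})^\nu\,\big(\sup\theta^{z-\nu}\big)\,X_{\rm O}.
$$

Here $z-\nu=2(z-1)/3$. For $z\ge1$ we use $\theta\le\lambda\eta_0$, and for $z<1$ we use $\theta\ge1$. For $\tau_0=0$ we have $\theta=\lambda\eta_0$ exactly. Each resulting expression increases with $\eta_0$, which proves Eq. (13).

For $\tau_0=0$, all jets have $e=s_f^2/g^2$. For $\tau_0>0$, note that $H(0)\ge g^2\min t_\pm^2$. The minimum-bias production weight $t_+t_-\,d^2x\,d^2b$ factorizes in the variables $\vec x\pm\vec b/2$, and each half-thickness is below $\tau_0$ with probability $(\tau_0/R)^3$. Therefore

$$
e\le2s_f^2/g^2\quad\text{except for a fraction}\quad\epsilon\le2(\tau_0/R)^3 \tag{14}
$$

of the jets. These exceptions are handled by Eq. (6).

## 3 LHC Results

We use the fit of Ref. [3] only as an interpolation of the CMS data. For $p\ge8$ GeV it reads

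$$
R_{AA}=(1+\Delta/p)^{-n(p)},\qquad \Delta=1.14\,\mathcal G^{\,n_{\rm eff}}p^{\beta},\qquad\beta=0.335\pm0.06, \tag{15}
$$

in GeV units. Here $\mathcal G=1$ for Pb+Pb and $0.44$ for O+O, and a further factor 1.02 accounts for the higher O+O beam energy. The spectral index is 5.2 at 10 GeV and 5.7 at 100 GeV. This gives

$$
R_{\rm OO}(10\ {\rm GeV})\simeq0.745,\qquad R_{\rm PbPb}(100\ {\rm GeV})\simeq0.744 .
$$

The two systems are thus equally suppressed at momenta that differ by a factor of 10.

Equation (3) assumes a common index. To first order the suppression depends on $n/p$, so the running of the index changes this factor to $10\times5.2/5.7=9.1$. We use $\rho=9.1$ for lower limits and $\rho=10$ for upper limits. The published errors on $n_{\rm eff}$ and $\beta$ give

$$
\delta\ln\rho\simeq\frac{\big[(0.16\ln0.44)^2+(0.06\ln10)^2\big]^{1/2}}{1-\beta}\simeq0.3 .
$$

This treats them as independent. Full correlation would give at most 0.4.

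A check that does not use the fit is available. The measured $R_{\rm OO}$ has a minimum of $0.69\pm0.04$ [4], so it is at least this large at the reference momentum 7.5 GeV of Ref. [1]. The measured $R_{\rm PbPb}(54.4\ {\rm GeV})$ is $0.658\pm0.065$ [6, 9]. For the central values and $n=5.5$, Bound I gives $\Lambda_+\ge8.2$.

The central charged multiplicities $dN_{\rm ch}/d\eta\simeq1943$ [15] and $135$ [16] give $N\simeq14.4$. We consider three size ratios: $\lambda=2.35$ from $A^{1/3}$, $\lambda=2.2$ from the Glauber path lengths of Ref. [3], and $\lambda=2.04$ from the charge radii [17]. The remaining parameters are in Table 1 and the limits on $z$ in Table 2, both in the Appendix.

**Lower limits.** For falling couplings and $\tau_0=0$ we find $z\ge1.1$ to $1.4$, with an error of 0.3. An elastic loss allows at most $\Lambda_+=2.6$ to $3.1$, compared with the required 9.1. This is a deficit of more than three times $\delta\ln\rho$, and no choice of falling $\kappa(T)$ or of $\zeta$ reduces it. The radiative value $z=1$, and with it the result of Ref. [2], lies at the edge of the allowed range and is not excluded. For a completely arbitrary $\kappa(T)$, the limit is $z\ge1.1$ at $\lambda=2.35$, but weakens to $z\ge0.2$ at $\lambda=2.04$.

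**Starting time.** For $\tau_0=0.6$ fm, Eq. (14) gives $\epsilon\le1.6\%$. Through Eqs. (6) and (15), this lowers $\rho$ to about 8.2. The central limits change moderately, to $z\ge0.7$ to $1.2$. However, $z=0$ now allows $\Lambda_+=4.9$ to $6.0$ and is disfavored by only one to two standard deviations.

**Upper limits.** A non-decreasing rate gives $z\le1.7$ to $2.2$, so that $z=2$ survives within errors. This appears to conflict with Ref. [3], where an effective exponent of 3 is decisively rejected. The difference is not an artifact of our inequalities, as the following statement shows.

*For constant $n$ and $0<\beta<1$, the function (15) is reproduced exactly, for all sizes and momenta, by Eqs. (3) and (8) with a suitable law of $\xi X$ and*

$$
1+z=\frac{n_{\rm eff}}{1-\beta}. \tag{16}
$$

To see this, put $\alpha=1-\beta$ and $u=1.14^{1/\alpha}\mathcal G^{\,n_{\rm eff}/\alpha}/p$. Equation (15) becomes $(1+u^\alpha)^{-n}$. We need a random variable $Y\ge0$ with $\langle(1+uY)^{-n}\rangle=(1+u^\alpha)^{-n}$. Such identities are known in probability theory [18], and the construction is short.

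Let $\Gamma_j$ be a gamma variable of shape $j$, and let $S$ be the positive stable variable with $\langle e^{-tS}\rangle=e^{-t^\alpha}$. The density of $\Gamma_n^{1/\alpha}$ is proportional to $t^{\alpha n-1}\langle e^{-tS}\rangle$, which is a scale mixture of gamma densities of shape $\alpha n$. Also, $\Gamma_{\alpha n}$ is distributed as $\Gamma_n$ times an independent beta variable. Hence $\Gamma_n^{1/\alpha}$ is distributed as $\Gamma_nV$ for some independent $V>0$. With $Y=VS$ and all factors independent,

$$
\big\langle(1+uY)^{-n}\big\rangle=\big\langle e^{-u\Gamma_nVS}\big\rangle=\big\langle e^{-u^\alpha\Gamma_n}\big\rangle=(1+u^\alpha)^{-n}.
$$

The curves that give $n_{\rm eff}-1=0.78$ are therefore also those of a jet-energy independent loss with $z=1.7\pm0.3$. The required probability of a loss above $y$ falls as $y^{-\alpha}$ with $\alpha\simeq2/3$. This is faster than the $y^{-1/2}$ of the BDMPS weight below its cutoff, for which the same mechanism was found in Ref. [11].

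**Jet-energy dependence.** Like Ref. [1], we have taken the loss to be independent of the jet energy. For $dE/dx\propto E^a$ with $0\le a<1$, the initial momentum obeys $P_0^{1-a}=P^{1-a}+(1-a)C_r\zeta X$. Equation (3) then holds with $p\to p^{1-a}$, $n\to(n-a)/(1-a)$, and a redefined $\xi$. Both limits in Eq. (1) are multiplied by $1-a$. For example, $a=1/4$ and $\lambda=2.35$ give $0.6\le z\le1.0$.

**Effects not included.** Three effects lie outside the derivations.

- Cold nuclear effects may cause up to half of the O+O suppression [4]. If they suppress O+O at 10 GeV more than Pb+Pb at 100 GeV, the lower limits remain valid, but the upper limits weaken. The p+O data [19] can constrain this correction.
- Viscosity, the nuclear skin, and nucleon granularity break Eq. (4).
- The law of $\xi$ can change with momentum through the flavor mixture and fragmentation. In microscopic models it can also change with system size.

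We have not bounded the last two effects. If they raise the ratio of the quantities $\xi X$ for paired jets by at most a factor $F$, the lower limits hold with $\rho/F$ in place of $\rho$. For falling couplings and $\tau_0=0$, restoring $z=0$ at the central values requires $F\simeq3$ or more.

## 4 Conclusions

We have bounded the path-length exponent of the models $dE/dx=\kappa(T)x^zT^{2+z}\zeta$ without choosing a form for $\kappa(T)$ or for the fluctuations. For collision systems of similar shape we find that:

1. Two suppression factors give an optimal bound on the ratio of the energy losses, for every law of $\zeta$.
2. For an early onset and equal entropy per volume, this ratio is $\lambda^{1+z}$ for every coupling. A mismatch of the entropies, freeze-out, and a finite starting time are controlled by Eqs. (9), (10), and (13).
3. For an early onset, a falling coupling, and a rate that does not decrease with temperature, the CMS data replace the range $[0,2]$ of Ref. [1] by $1.3\le z\le1.9$ at $\lambda=2.2$. The envelope over the three size ratios is $1.1\le z\le2.2$. Each end has an experimental error of 0.3 to 0.4.
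4. The system-size data do not exclude $z=2$ unless the fluctuations or the coupling are further restricted.

These intervals are wider than the error bars of Refs. [2, 3] because they cover whole classes of couplings and quenching weights. They do not decide between $z=1$ and $z=2$, and the case against $z=0$ is strong only for an early onset of quenching. A pair of systems with beam energies chosen to give $\mu=1$ would, for an early onset, remove the dependence on $\kappa(T)$ altogether.

## 5 Appendix

### Backgrounds with transverse flow

We verify the hypothesis of Bound II for two expanding backgrounds. The path is $\vec x_0+\hat n\tau$ and $\tau_0=0$.

*Blast wave.* In Ref. [1] the initial profile is dilated by $r(\tau)=(1+v_\perp^2\tau^2/R_{\rm rms}^2)^{1/2}$. For central collisions of sharp spheres, $R_{\rm rms}^2=2R^2/5$ and

$$
s^{-2}\propto\frac{\tau^2}{K}\,r^6,\qquad K=R^2r^2-|\vec x_0+\hat n\tau|^2,\qquad K''=5v_\perp^2-2 .
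$$

For $v_\perp=0.6$, $K$ is concave. Both $\tau^2/K$ and $r^6$ are then non-negative, increasing, and convex, and so is their product. Bound II holds for every jet.

*Gubser flow.* In units of its transverse scale, this exact solution of conformal ideal hydrodynamics [20] has

$$
s^{-1}\propto\tau\big[1+2(\tau^2+x^2)+(\tau^2-x^2)^2\big].
$$

Set $d=-\vec x_0\cdot\hat n$, $\delta=d/\sqrt{1+d^2}$, and $u=2\tau\sqrt{1+d^2}/(1+x_0^2)$. Along the path, $s^{-1}\propto f=u-2\delta u^2+u^3$. With $v=\delta u$,

$$
\tfrac12\,d^2(f^2)/du^2=1-12v+24v^2+(12-40v)u^2+15u^4 .
$$

This is positive for $\delta\le0$. For $0<\delta\le2/3$ we have $u^2\ge9v^2/4$. At fixed $v$, the derivative with respect to $u^2$ is then at least $12-40v+\frac{135}2v^2>0$. The expression is therefore at least its value at $u^2=9v^2/4$, which is

$$
\big(1-6v+\tfrac{15}2v^2\big)^2+\tfrac{315}{16}v^4>0 .
$$

If jets are produced in proportion to the square of the initial profile, $(1+x_0^2)^{-4}$, then $\delta$ has the density $\frac{15}{16}(1-\delta^2)^2$. The fraction with $\delta>2/3$ is $23/648$. Bound II thus applies through Eq. (6) with $\epsilon<3.6\%$.

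### Parameters and limits

The oxygen radius is $R=7.1\ {\rm fm}/\lambda$, where 7.1 fm is the sharp radius equivalent to the charge radius of lead. The constant $g$ follows from $dS/dy=2\pi gR^3/3\simeq900$, using 6.7 units of entropy per charged particle [21]. We take $s_f=3\ {\rm fm}^{-3}$, corresponding to $T_f\simeq160$ MeV [22]. A lower $T_f$ strengthens the limits.

| $\lambda$ | $\sigma$ | $\mu$ | $R$ [fm] | $g$ [fm$^{-3}$] | $\eta$ for $\tau_0=0$ | $\eta$ for $\tau_0=0.6$ fm |
|---|---|---|---|---|---|---|
| 2.35 | 2.61 | 1.11 | 3.02 | 15.6 | 1.04 | 1.08 |
| 2.20 | 2.98 | 1.35 | 3.23 | 12.8 | 1.06 | 1.12 |
| 2.04 | 3.46 | 1.70 | 3.48 | 10.2 | 1.09 | 1.21 |

**Table 1.** Parameters of the comparison of O+O and Pb+Pb for $N=14.4$.

| Coupling | Background | $\tau_0$ [fm] | Eq. | $\lambda=2.35$ | $\lambda=2.20$ | $\lambda=2.04$ |
|---|---|---|---|---|---|---|
| any $\kappa\ge0$ | $s^{-2}$ convex | 0 | (10) | $z\ge1.1$ | $z\ge0.6$ | $z\ge0.2$ |
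| falling | Eq. (11) | 0 | (13) | $z\ge1.4$ | $z\ge1.3$ | $z\ge1.1$ |
| falling | Eq. (11) | 0.6 | (13) | $z\ge1.2$ | $z\ge1.0$ | $z\ge0.7$ |
| falling, $T_f=0$ | any $G$ | 0 | (9) | $z\ge1.4$ | $z\ge1.4$ | $z\ge1.3$ |
| $w$ non-decreasing | any $G$ | 0 | (9) | $z\le1.7$ | $z\le1.9$ | $z\le2.2$ |
| constant above $T_f$, $c_s^2=1/3$ | any $G$ | 0 | (9) | $z\le1.6$ | $z\le1.5$ | $z\le1.4$ |

**Table 2.** Central values of the limits on $z$. All rows assume Eqs. (3) and (4). The experimental error is 0.2 to 0.4, except in the third row, where the downward error reaches about 0.8.
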